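\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\eps{\varepsilon}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\Val{\mathrm{Val}}
\def\EVal{\overline{\mathrm{Val}}}
\def\Res{\operatorname{Res}}
\def\Hom{\operatorname{Hom}}
\def\He{\mathsf H}

\begin{document}
\title{Exponential and tensor valuations on lattice polytopes of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\geq2$ we determine the valuations on lattice polytopes in $\R^n$
that take values in formal power series and are equivariant under
$\Z^n\rtimes\SL_n(\Z)$. If $n\geq4$, all of them are built from the dilative
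components of the lattice point generating function. In dimensions two and three
there are others, and they come from modular forms. We derive this from a
classification of equivariant tensor valuations of every rank. In particular,
for $n\geq4$ each such valuation is a linear combination of Ehrhart tensors.
\end{abstract}

\section{Introduction}

Let $n\geq2$ and let $\mathcal P(\Z^n)$ be the family of polytopes with vertices
in $\Z^n$. A map $Z$ from $\mathcal P(\Z^n)$ to a vector space is a
\emph{valuation} if $Z(\emptyset)=0$ and
\[
Z(P\cup Q)+Z(P\cap Q)=Z(P)+Z(Q)
\]
whenever all four sets lie in $\mathcal P(\Z^n)$. It is \emph{simple} if it
vanishes on polytopes of dimension less than $n$. Square brackets denote convex
hulls, $o$ is the origin, and $T_d=[o,e_1,\dots,e_d]$.

Betke and Kneser \cite{BK} showed that the coefficients of the Ehrhart polynomial
span the real valuations invariant under unimodular maps. Ludwig and Silverstein
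\cite{LS} extended this to tensors of rank at most eight, and found a planar
valuation of rank nine for which the extension fails. Freyer, Ludwig and Rubey
\cite{FLR} settled all ranks in the plane for the group $\GL_2(\Z)$. Motivated
by the characterization of the Laplace transform due to Li and Ma \cite{LM},
planar valuations with values in measurable functions and in power series were
parametrized in \cite{BDFHHL} and \cite{BDFHL}. To our knowledge, no
classification beyond rank eight was known for any $n\geq3$.

We identify $v=\sum v_je_j\in\Q^n$ with the linear form $\sum v_jx_j$. Then
$\GL_n(\Q)$ acts on polynomials and power series in $x_1,\dots,x_n$ by ring
automorphisms. A valuation $Z\colon\mathcal P(\Z^n)\to\Q[[x_1,\dots,x_n]]$ is
\emph{exponential} if
\[
Z(\phi P+v)=e^v\,\phi Z(P)\qquad\text{for }\phi\in\SL_n(\Z),\ v\in\Z^n,
\]
and \emph{$\delta$-dilative} if $Z(mP)(x)=m^{-\delta}Z(P)(mx)$ for all integers
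$m\geq1$. We write $\EVal(n)$ for the space of exponential valuations and
$\EVal_\delta(n)$ for its $\delta$-dilative part. A valuation has \emph{type}
$\eps\in\{0,1\}$ if $Z(\phi P)=(\det\phi)^\eps\phi Z(P)$ for all
$\phi\in\GL_n(\Z)$. Conjugation by a reflection splits every $\SL_n(\Z)$
equivariant valuation uniquely into parts of types $0$ and $1$. Let $s_k$ be the
dimension of the space of cusp forms of weight $k$ for $\SL_2(\Z)$, so that
$s_k=0$ if $k$ is odd or $k<12$.

\begin{theo}[Freyer, Ludwig, Rubey \cite{FLR}; B\"or\"oczky, Domokos, Freyer,
Haberl, Li \cite{BDFHL}]\label{old}
The planar exponential valuations of type $0$ form the direct product of their
$\delta$-dilative subspaces, $\delta\geq-2$, of dimensions $1+s_{\delta+2}$.
They are parametrized by a constant, a power series in one variable, and a power
series $\varrho(x,y)$ that is invariant under a dihedral group of order eight and
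satisfies $(2x+y)\varrho(x,y)=(x+y)\varrho(x,x+y)+x\varrho(x+y,x)$.
\end{theo}

We extend Theorem~\ref{old} to all dimensions and both types. Three
constructions are needed. First, put
\[
L^r(P)=\frac1{r!}\sum_{v\in P\cap\Z^n}v^r,\qquad
L^r(mP)=\sum_{i=0}^{n+r}L^r_i(P)\,m^i .
\]
The $L^r_i$ are the \emph{Ehrhart tensors} of \cite{LS}. The series
$\overline L_\delta=\sum_rL^r_{r-\delta}$ are the dilative components of
$\sum_{v\in P\cap\Z^n}e^v$, and $\overline L_{-n}(P)=\int_Pe^v\,dv$ is the
positive Laplace transform.

Second, let $W^\eps_\delta$ be the space of homogeneous rational functions
$F(x,y)$ of degree $\delta$ such that $xyF$ is a polynomial and
\begin{equation}\label{W}
F(y,x)=-F(-x,y)=(-1)^\eps F(x,y),\qquad F(x,y)=F(x+y,y)+F(x,x+y).
\end{equation}
For each such $F$ there is a unique simple $\overline Y_F\in\EVal_\delta(2)$ of
type $\eps$ with
\[
\overline Y_F(T_2)=F(x_1,x_2)+e^{x_1}F(x_2-x_1,-x_1)+e^{x_2}F(-x_2,x_1-x_2).
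\]
Third, summing a simple valuation $Y$ on $\mathcal P(\Z^{n-1})$ over oriented
facets gives a valuation $\partial Y$ on $\mathcal P(\Z^n)$. Details are in
Sections~\ref{prelim} and \ref{planar}. Set $\eta(\delta)=1$ for even
$\delta\geq2$, and $\eta(\delta)=0$ otherwise.

\begin{theo}\label{main}
For every $n\geq2$ we have $\EVal(n)=\prod_{\delta\geq-n}\EVal_\delta(n)$. For
$\delta\geq-n$ the following hold.
\begin{description}
\item{(i)} If $n\geq4$, then $\overline L_\delta$ is a basis of $\EVal_\delta(n)$.
\item{(ii)} $\EVal_\delta(3)$ is spanned by $\overline L_\delta$ and the
$\partial\overline Y_F$ with $F\in W^0_\delta\cup W^1_\delta$. Its parts of types
$0$ and $1$ have dimensions $1+s_{\delta+2}$ and $s_{\delta+2}$.
\item{(iii)} $\EVal_\delta(2)$ is spanned by $\overline L_\delta$ and the
$\overline Y_F$ with $F\in W^0_\delta\cup W^1_\delta$. Its parts of types $0$ and
$1$ have dimensions $1+s_{\delta+2}$ and $s_{\delta+2}+\eta(\delta)$.
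\end{description}
\end{theo}

So the planar valuations attached to cusp forms extend to dimension three and no
further. We also obtain a lattice analogue of the theorem of Li and Ma, with no
continuity assumption.

\begin{coro}\label{laplace}
For $n\geq4$, every simple exponential valuation is a multiple of the positive
Laplace transform. For $n=3$ this holds for those of type $0$.
\end{coro}

Theorem~\ref{main} follows from a finer result. Let $\mathbb T^r$ be the space of
homogeneous polynomials of degree $r$. A \emph{tensor valuation of rank $r$} is
an $\SL_n(\Z)$ equivariant valuation $Z\colon\mathcal P(\Z^n)\to\mathbb T^r$ for
which there are maps $Z^j\colon\mathcal P(\Z^n)\to\mathbb T^j$ with
\[
Z(P+v)=\sum_{j=0}^rZ^{r-j}(P)\,\frac{v^j}{j!}\qquad\text{for }v\in\Z^n .
\]
Let $\Val^r(n)$ be the space of these, and let $\Val^r_i(n)$ consist of the
$i$-homogeneous ones, that is, those with $Z(mP)=m^iZ(P)$. For $r\geq1$ we have
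$\Val^r(n)=\bigoplus_{i=1}^{n+r}\Val^r_i(n)$ by \cite{LS}. Put
\[
c(r,1)=s_{r+1}+s_{r+3},\qquad c(r,i)=s_{r-i+2}\quad\text{for }i\geq2 .
\]

\begin{theo}\label{tensor}
Let $r\geq1$. If $n\geq4$, then $L^r_1,\dots,L^r_{n+r}$ is a basis of
$\Val^r(n)$. The space $\Val^r(2)$ is spanned by the Ehrhart tensors and the
simple valuations $Y$ listed in Proposition~\ref{planarsimple}, and $\Val^r(3)$
is spanned by the Ehrhart tensors and the valuations $\partial Y$. For
$1\leq i\leq n+r$, the two parts of $\Val^r_i(n)$ have the following dimensions.
\[
\begin{array}{c|ccc}
 & n=2 & n=3 & n\geq4\\ \hline
\text{type }0 & 1+c(r,i) & 1+c(r,i) & 1\\
\text{type }1 & c(r,i)+\eta(r-i) & c(r,i) & 0
\end{array}
\]
\end{theo}

In \cite{LS} the characterization of the Ehrhart tensors was not expected to
persist beyond rank eight. By Theorem~\ref{tensor} it holds in every rank when
$n\geq4$. For $n=3$ it fails exactly when $r=9$ or $r\geq11$. The planar
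valuations of type $1$ account for the discrepancy between $\SL_2(\Z)$ and
$\GL_2(\Z)$ in \cite{LS} that was pointed out in \cite{FLR}.

\begin{remark}
The substitution $F(x,y)=\varrho(x,y-x)/(xy)$ turns the conditions on $\varrho$
in Theorem~\ref{old} into \eqref{W} with $\eps=0$. These are the relations for
the odd period functions of modular forms \cite{Za}, which explains the equality
of dimensions noticed in \cite{BDFHL}. All our results hold over any field of
characteristic zero: a tensor valuation is determined by finitely many
coefficients, so the spaces commute with extension of scalars.
\end{remark}

The reduction to translation invariant valuations follows \cite{LS}. Our
treatment of the plane adapts the vertex cone construction of \cite{FLR} and the
operation $f\mapsto f^\sharp$ of \cite{BDFHL}; its type $0$ conclusions are not
new. Hecke operators were applied to Ehrhart polynomials by Gunnells and
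Rodriguez Villegas \cite{GRV}. Relations like \eqref{W} in several variables
were linked to Steinberg modules by Kontsevich, Pestun and Tschinkel \cite{KPT}.
The deepest result we import is the computation of the cohomology of $\SL_3(\Z)$
by Bajpai, Harder, Horozov and Moya Giusti \cite{BHHM}.

Section~\ref{prelim} collects tools and Section~\ref{planar} treats the plane.
In Section~\ref{residues} we introduce a residue map that lowers the dimension,
and study it with Hecke operators. Simple valuations are classified in
Section~\ref{simple}. Theorem~\ref{tensor} is proved in Section~\ref{tensorproof}
and Theorem~\ref{main} in Section~\ref{dilative}.

\section{Preliminaries}\label{prelim}

Until Section~\ref{dilative}, the valuations that we classify are tensor
valuations of a fixed type. We use the following known facts.
\begin{itemize}
\item Valuations on $\mathcal P(\Z^n)$ satisfy inclusion--exclusion \cite{McM}.
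A valuation that vanishes on the unimodular simplices of all dimensions is zero
(\cite{BK}, see \cite[Section 2]{LS}).
\item The maps $Z^j$ are tensor valuations of the same type as $Z$, with
associated maps $Z^0,\dots,Z^j$. We write $Z'=Z^{r-1}$, so $Z$ is translation
invariant if and only if $Z'=0$. The homogeneous components satisfy
$(Z_i)'=(Z')_{i-1}$, and $Z_0=0$ if $r\geq1$ \cite[Sections 2 and 3]{LS}. In
particular $(L^r_i)'=L^{r-1}_{i-1}$, and $L^r_1$ is translation invariant for
$r\geq2$.
\item $L^r_{n+r}(P)=\frac1{r!}\int_Pv^r\,dv$ \cite{LS}, and in the plane
$L^r_i\neq0$ for $1\leq i\leq r+2$ \cite{FLR}. Restricting to coordinate
subspaces, we see that $L^r_i\neq0$ for $1\leq i\leq n+r$ in every dimension.
\end{itemize}

If $P\subset\R^d$ with $1\leq d<n$, then $Z(P)$ is invariant under the shears
$x_j\mapsto x_j+x_1$ for $j>d$, so it involves only $x_1,\dots,x_d$. Similarly,
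$Z(\{o\})$ is constant. Hence $Z$ can be restricted to $\mathcal P(\Z^d)$. The
reflection $e_n\mapsto-e_n$ then shows that \emph{valuations of type $1$ are
simple}.

The \emph{simplex polynomials} of $Z$ are
\[
f_d(y_0,\dots,y_d)=f^Z_d(y_0,\dots,y_d)=
\sum_j\frac{y_0^j}{j!}\,Z^{r-j}(T_d)(y_1-y_0,\dots,y_d-y_0),\qquad 0\leq d\leq n .
\]
By equivariance, $Z([v_0,\dots,v_d])=f_d(v_0,\dots,v_d)$ for every unimodular
simplex, ordered positively if $d=n$. So they determine $Z$. A polynomial that
vanishes at $(v,v+e_1,\dots,v+e_d)$ for all $v\in\Z^n$ is zero, so identities on
simplices are identities of polynomials. In particular, $f_d$ is symmetric in
type $0$, and $f_n$ is alternating in type $1$. For simple $Z$ we write
$f^Z=f^Z_n$.

\begin{lemma}\label{segments}
Let $Z$ have type $0$ and rank $r\geq1$. There is a linear combination of $L^r_r$
and the $L^r_i$ with $1\leq i\leq r+1$ and $r-i$ odd that agrees with $Z$ on
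points and segments.
\end{lemma}

\begin{proof}
Subtracting a multiple of $L^r_r$, we may assume $f_0=0$. For $r-i$ odd, the
Euler--Maclaurin formula shows that $L^r_i$ has $f_0=0$ and
\begin{equation}\label{EM}
f_1=\frac{B_{r-i+1}}{(r-i+1)!\,i!}\,(y_1^i-y_0^i)(y_1-y_0)^{r-i},
\end{equation}
where $B_j$ are the Bernoulli numbers. These polynomials vanish to the orders
$0,2,\dots,2\lfloor r/2\rfloor$ along $y_0=y_1$. So they form a basis of the
symmetric polynomials of degree $r$.
\end{proof}

We use two operations that change the dimension. The \emph{pyramid valuation} of
$Z$ is
\[
Z^\triangle(Q)=Z\big([\{o\}\cup(Q+e_n)]\big)\big|_{x_n=0},\qquad
\emptyset\neq Q\in\mathcal P(\Z^{n-1}).
\]
Translating $Q$ by $v$ applies the shear $e_n\mapsto e_n+v$ to the pyramid. Hence
$Z^\triangle$ is a tensor valuation of the same rank and type as $Z$, and it is
simple if $Z$ is. Its simplex polynomials are
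\begin{equation}\label{pyr}
f^{Z^\triangle}_d(y_0,\dots,y_d)=(-1)^{(n-1)\eps}f^Z_{d+1}(0,y_0,\dots,y_d).
\end{equation}

Now let $Y$ be simple on $\mathcal P(\Z^{n-1})$. For a primitive functional $u$
on $\Z^n$, choose an isomorphism $\phi\colon\Z^{n-1}\to\ker u$ such that
$(w,\phi e_1,\dots,\phi e_{n-1})$ is positively oriented when $u(w)>0$. Put
$Y_u(\phi Q+v)=\sum_j\phi Y^{r-j}(Q)v^j/j!$, which is independent of the choices.
Let $P^u$ be the face of $P$ on which $u$ is maximal, and define
\[
\partial Y(P)=\sum_uY_u(P^u).
\]
The sum is finite, and each summand is a valuation in $P$. The operator
$\partial$ preserves rank, type and homogeneity, and $(\partial Y)'=\partial(Y')$.
In type $0$, the restriction of $\partial Y$ to $\mathcal P(\Z^{n-1})$ is $2Y$.
In type $1$,
\begin{equation}\label{bd}
f^{\partial Y}(y_0,\dots,y_n)=\sum_{i=0}^n(-1)^if^Y(y_0,\dots,\widehat{y_i},\dots,y_n),
\end{equation}
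so $\partial\partial Y=0$. For exponential valuations, $\partial$ is applied
degree by degree.

Next, let $Q\in\mathcal P(\Z^{n-1})$, and let $\lambda$ be an affine function with
integer coefficients that is nonnegative on $Q$. Put
\[
Q_\lambda=\{(q,t):q\in Q,\ 0\leq t\leq\lambda(q)\},\qquad
\Omega(Q,\lambda)=Z(Q_\lambda)-Z(Q),
\]
and $\sigma_\lambda(q,t)=(q,t+\lambda(q))$. The linear part of $\sigma_\lambda$
acts on polynomials as $\exp(x_nD_\lambda)$, where
$D_\lambda=\sum_{j<n}(\lambda(e_j)-\lambda(o))\,\partial/\partial x_j$. We have
$Q_{\lambda+\mu}=Q_\lambda\cup\sigma_\lambda Q_\mu$, and the two pieces meet in
$\sigma_\lambda Q$. Therefore
\begin{equation}\label{stack}
\Omega(Q,\lambda+\mu)=\Omega(Q,\lambda)+Z(\sigma_\lambda Q_\mu)-Z(\sigma_\lambda Q).
\end{equation}
If $Z$ is translation invariant, exchanging $\lambda$ and $\mu$ gives
\begin{equation}\label{cocycle}
(\sigma_\lambda-1)\,\Omega(Q,\mu)=(\sigma_\mu-1)\,\Omega(Q,\lambda).
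\end{equation}
For $\mu=1$ the right side vanishes. So $\Omega(Q,1)$ is invariant under all
$\sigma_\lambda$, that is,
\begin{equation}\label{prism}
\Omega(Q,1)\in\Q\,x_n^r .
\end{equation}

\begin{lemma}\label{parity}
Let $2\leq n\leq4$, and let $Z$ be simple and translation invariant, of type
$\eps$ and rank $r\geq1$. Then $Z$ vanishes on all prisms $Q\times[0,1]$, and
$Z=0$ unless $r+n\eps\equiv n-1\pmod2$.
\end{lemma}

\begin{proof}
By \eqref{prism}, $Z(Q\times[0,1])=a(Q)x_n^r$, where $a$ is a simple valuation
invariant under translations and $\SL_{n-1}(\Z)$. The unit cube is preserved by
exchanging $e_1$ and $e_n$, so $0=a([0,1]^{n-1})=(n-1)!\,a(T_{n-1})$. Thus $a=0$.

Write $[v_1|\cdots|v_k]=[o,v_1,v_1+v_2,\dots,v_1+\dots+v_k]$. For $n=4$, put
$K=[e_1|e_2]\times[0,1]\subset\R^3$, and let $\lambda$ be the third coordinate.
Then $K_\lambda=[e_1|e_2]+[e_3|e_4]$. If $\mu$ depends only on the first two
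coordinates, then $K_\mu$ is a prism in the direction $e_3$, so $\Omega(K,\mu)=0$.
By \eqref{cocycle}, $Z(K_\lambda)$ is invariant under these $\sigma_\mu$, hence
independent of $x_1,x_2$. Exchanging the two triangles shows that it is also
independent of $x_3,x_4$. So $Z(K_\lambda)=0$.

Thus, for each $n\leq4$, $Z$ vanishes on
$P_k=[e_k|\cdots|e_1]+[e_{k+1}|\cdots|e_n]$ for $0<k<n$. For $0\leq k\leq n$, the
polytope $P_k$ is triangulated by the simplices $[v_1|\cdots|v_n]$, where
$(v_1,\dots,v_n)$ runs over the shuffles of $(e_k,\dots,e_1)$ and
$(e_{k+1},\dots,e_n)$. The shuffles that start with $e_k$ are the same for
$P_{k-1}$ and $P_k$. Hence $\sum_k(-1)^kZ(P_k)=0$, and so
$Z(P_n)=(-1)^{n-1}Z(P_0)$. But $P_n$ is a translate of $-P_0$, which gives
$Z(P_n)=(-1)^{r+n\eps}Z(P_0)$. Since $Z(P_0)$ determines $Z$, the claim follows.
\end{proof}

\section{Parametrization of planar valuations}\label{planar}

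An element $F\in W^\eps_\delta$ satisfies $F(y,-x)=-F(x,y)$, so $W^\eps_\delta=0$
for odd $\delta$. Let $k\geq4$ be even. By the Eichler--Shimura theorem
\cite{KZ}, the polynomials in $W^0_{k-2}$ (the odd period polynomials) form a
space of dimension $s_k$. The space $W^1_{k-2}$ consists of the even period
polynomials. It has dimension $1+s_k$ and contains $E_{k-2}=x^{k-2}-y^{k-2}$.
The polar part of an element of $W^0_{k-2}$ is a multiple of
$x^{k-1}/y+y^{k-1}/x$. By the addition formula for $\coth$, a nonzero polar part
is attained by
\begin{equation}\label{bern}
\sum_{i+j=k}\frac{B_iB_j}{i!\,j!}\,x^{i-1}y^{j-1}\in W^0_{k-2}.
\end{equation}
Directly from \eqref{W}, $W^0_{-2}=\Q/(xy)$ and $W^1_{-2}=W^0_0=W^1_0=0$. Thus
\begin{equation}\label{dimW}
\dim W^0_\delta=1+s_{\delta+2}\quad(\delta\geq-2\text{ even},\ \delta\neq0),\qquad
\dim W^1_\delta=s_{\delta+2}+\eta(\delta).
\end{equation}

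By Manin's presentation of modular symbols \cite{Ma}, each $F\in W^\eps_\delta$
defines a unique map $\Phi=\Phi_F$ on pairs of lines in $\Q^2$ such that
$\Phi(\ell,\ell')+\Phi(\ell',\ell'')=\Phi(\ell,\ell'')$ and
$\Phi(\Q u,\Q v)=F(u,v)$ for each positive basis $(u,v)$ of $\Z^2$. Let $P$ be a
polygon with vertices $v_i$ in counterclockwise order. Put
$\ell_i=\Q(v_{i+1}-v_i)$ and $\Phi_i=\Phi(\ell_i,\ell_{i-1})$, and define
\[
Y_{F,j}(P)=\sum_i\frac{v_i^j}{j!}\,\Phi_i
=\sum_i\frac{v_i^j-v_{i+1}^j}{j!}\,\Phi(\ell_i,\Q e_1).
\]
The last expression is additive in oriented edges. So $Y_{F,j}$, extended by zero
to points and segments, is a simple valuation. On a unimodular triangle the simple
poles along each edge direction cancel between the two ends of the edge. Hence
the values are polynomials. Thus $Y_{F,j}$ is a $j$-homogeneous tensor valuation
of type $\eps$ and rank $\delta+j$, with $Y_{F,j}'=Y_{F,j-1}$ and $Y_{F,0}=0$. We
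put $\overline Y_F=\sum_jY_{F,j}$. For a positive basis $(a,b)$,
\begin{equation}\label{Y1}
Y_{F,1}([o,a,b])=bF(b,b-a)-aF(a,b-a).
\end{equation}
If $A(t;x,y)=\sum_jF_j(x,y)t^j/j!$ with $F_j\in W^\eps_{r-j}$, we write
$Y_A=\sum_jY_{F_j,j}$. Its simplex polynomial is the sum of
$A(y_0;y_1-y_0,y_2-y_0)$ over the three cyclic permutations of $y_0,y_1,y_2$.

Let $\mathcal T^\eps_r$ be the space of simple, translation invariant planar
valuations of type $\eps$ and rank $r$.

\begin{prop}\label{planarsimple}
Let $r\geq1$. Each simple planar valuation $Y$ of type $\eps$ and rank $r$ has a
unique representation
\[
Y=\sum_{j=2}^{r+2}Y_{F_j,j}+\tau,\qquad F_j\in W^\eps_{r-j},\quad
\tau\in\mathcal T^\eps_r .
\]
If $f^Y$ vanishes whenever two arguments coincide, then all $F_j$ are
polynomials. The elements of $\mathcal T^\eps_r$ are $1$-homogeneous. Its
dimension is $1+s_{r+1}+s_{r+3}$ for odd $r\geq3$, and $0$ otherwise.
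\end{prop}

\begin{proof}
Write $f=f^Y$. For a positive basis $(x,y)$, the value of $Y$ on
$t+[o,x]+[o,y]$ is
\[
q(t;x,y)=f(t,t+x,t+y)+f(t+x+y,t+y,t+x).
\]
Let $\Delta_x$ be the difference operator in $t$ with step $x$. Then
$\Delta_x\Delta_y=xy\,U\partial_t^2$, where $U$ is a $\Q[x,y]$-linear automorphism
of $\Q[x,y][t]$. So there is a unique $A=\sum_{j\geq2}F_j(x,y)t^j/j!$ with
$\Delta_x\Delta_yA=q$, and $xyA$ is a polynomial. If $f$ vanishes on the
diagonals, then $xy$ divides $q$ and $A$ is a polynomial. The identities
$q(t;y,x)=q(t+x;-x,y)=(-1)^\eps q(t;x,y)$ give the first two relations in
\eqref{W} for all $F_j$.

Let $T=[t,t+x,t+x+y]$ and $\varphi(t)=f(t,t+x,t+x+y)$. Each of $T+[o,x]$ and
$T+[o,y]$ splits in two ways into a translate of $T$ and a parallelogram. This
gives
\[
\Delta_x\varphi=q(t+x;x,y)-q(t;x,x+y),\qquad
\Delta_y\varphi=q(t;x+y,y)-q(t;x,y).
\]
Hence $\varphi$ agrees, up to terms independent of $t$, with each of
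\[
\Delta_yA(t+x;x,y)-\Delta_{x+y}A(t;x,x+y),\qquad
\Delta_{x+y}A(t;x+y,y)-\Delta_xA(t;x,y).
\]
Their difference is $\Delta_{x+y}$ applied to
$A(t;x,y)-A(t;x,x+y)-A(t;x+y,y)$. This expression therefore has degree at most
one in $t$. It is divisible by $t^2$, so it vanishes, and $F_j\in W^\eps_{r-j}$.
Now the second displayed expression equals $Y_A(T)$. So $\tau=Y-Y_A$ is
translation invariant. The representation is unique, because $\tau$ vanishes on
squares by Lemma~\ref{parity}, while $Y_A$ takes the value $\Delta_x\Delta_yA$.

The triangle $mT_2$ splits into $m$ translates of $T_2$ and unit squares, so
$\tau$ is $1$-homogeneous. Lemma~\ref{parity} gives $\mathcal T^\eps_r=0$ for even
$r$. For odd $r$ we argue as in \cite{FLR}. Take a translation invariant polynomial
of degree $r$ in $y_0,y_1,y_2$, symmetric or alternating according to $\eps$, and
sum it over a unimodular triangulation. Any two such triangulations are connected
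by flips in parallelograms \cite{La}, and the two halves of a parallelogram
contribute opposite values. So every such polynomial equals $f^\tau$ for some
$\tau$. The symmetric ones form a polynomial ring with generators of degrees $2$
and $3$. The alternating ones are their multiples by the Vandermonde determinant.
As $r$ is odd, in both cases
$\dim\mathcal T^\eps_r=\#\{(a,b)\in\Z_{\geq0}^2:2a+3b=r\}$. This equals
$1+s_{r+1}+s_{r+3}$ for $r=3,5,\dots,13$, and both numbers grow by $2$ when $r$
grows by $12$.
\end{proof}

\begin{lemma}\label{kernel}
Let $u(a,b)$ be an antisymmetric homogeneous polynomial of degree $r$. Then
$u(y_0,y_1)+u(y_1,y_2)+u(y_2,y_0)$ is the simplex polynomial of a linear
combination of the valuations $Y_{E_{r-j},j}$ with $j\geq1$ and $r-j\geq2$ even.
These valuations form a basis of the kernel of $\partial$ on planar valuations of
type $1$ and rank $r$.
\end{lemma}

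\begin{proof}
The polynomials $(a^j-b^j)(a-b)^{r-j}$ with $1\leq j\leq r$ and $r-j$ even have
distinct orders of vanishing along $a=b$. By counting, they form a basis of the
antisymmetric polynomials of degree $r$. For such a $u$, the cyclic sum is the
simplex polynomial of $j!\,Y_{E_{r-j},j}$, where $E_0=0$. By \eqref{bd}, these
valuations lie in the kernel. Conversely, if $\partial Y=0$, then setting $y_0=0$
in \eqref{bd} shows that $f^Y$ is the cyclic sum for $u(a,b)=f^Y(0,a,b)$. The
listed valuations have distinct degrees of homogeneity, and they are nonzero by
Proposition~\ref{planarsimple} and \eqref{Y1}.
\end{proof}

\section{Residues and Hecke operators}\label{residues}

In this section $n\geq3$, and $Z$ has type $0$ and rank $r\geq1$. Put
\[
\omega(Q,\lambda)=\omega_Z(Q,\lambda)=\Omega(Q,\lambda)\big|_{x_n=0}.
\]
Since $Z(\sigma_\lambda P)\equiv Z(P)$ modulo $x_n$, \eqref{stack} shows that
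$\omega$ is additive in $\lambda$. It therefore extends additively to all affine
functions with integer coefficients, and it is a valuation in $Q$. We call $Z$
\emph{flat} if $\omega_Z=0$.

Let $Q=[v_0,\dots,v_d]$ be unimodular, with barycentric coordinates $\lambda_i$.
Then $Q_{\lambda_i}=[v_0,\dots,v_d,v_i+e_n]$, so
\begin{equation}\label{omegasimplex}
\omega(Q,\lambda_i)=f_{d+1}(v_0,\dots,v_d,v_i)-f_d(v_0,\dots,v_d).
\end{equation}
Hence $Z$ is flat if and only if
\begin{equation}\label{flat}
f_{d+1}(y_0,\dots,y_d,y_d)=f_d(y_0,\dots,y_d)\qquad\text{for }0\leq d<n .
\end{equation}
The valuation $P\mapsto Z(mP)$ has the simplex-free description
$\omega_{Z(m\,\cdot)}(Q,\lambda)=\omega_Z(mQ,m\lambda(\cdot/m))$. So the
homogeneous components of a flat valuation are flat. Moreover
$\omega_{L^r}(Q,\lambda)=\sum_{q\in Q\cap\Z^{n-1}}\lambda(q)q^r/r!$. Writing
$e_j^*$ for the coordinate functions and taking homogeneous components, we get
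\begin{equation}\label{resL}
\frac1{r+1}\sum_{j<n}x_j\,\omega_{L^r_i}(Q,e_j^*)=L^{r+1}_i(Q).
\end{equation}

\begin{lemma}\label{res}
If $Z$ is translation invariant, then
$\Res Z(Q)=\frac1{r+1}\sum_{j<n}x_j\,\omega(Q,e_j^*)$ is a translation invariant
valuation on $\mathcal P(\Z^{n-1})$ of type $0$ and rank $r+1$, and
\[
\omega(Q,\lambda)=D_\lambda\Res Z(Q).
\]
\end{lemma}

\begin{proof}
By \eqref{prism}, $\omega(Q,1)=0$. So $\omega(Q,\lambda)$ depends only on the
linear part of $\lambda$, and it is translation invariant in $Q$. Equivariance
holds because $\sum x_j\otimes e_j^*$ is invariant under $\GL_{n-1}(\Z)$. The
coefficient of $x_n$ in \eqref{cocycle} gives
$D_\lambda\omega(Q,\mu)=D_\mu\omega(Q,\lambda)$. The formula now follows from
Euler's identity.
\end{proof}

For a prime $p$, define the Hecke operator on valuations in any dimension by
\[
\He_pZ(P)=\sum_\Lambda g_\Lambda Z(g_\Lambda^{-1}P).
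\]
Here $\Lambda$ runs over the lattices that contain $\Z^n$ with index $p$, and
$g_\Lambda\in\GL_n(\Q)$ satisfies $g_\Lambda\Z^n=\Lambda$ and $\det g_\Lambda>0$.
The operator does not depend on the choice of the $g_\Lambda$. It preserves rank,
type, simplicity and translation invariance.

\begin{lemma}\label{hecke}
If $n=3$ and $Z$ is simple and translation invariant, then
$\Res\He_pZ=p\,(1+\He_p)\Res Z$.
\end{lemma}

\begin{proof}
Put $G=\Res Z$. Fix a polygon $Q$ and a function $\lambda$, nonnegative on $Q$,
with coefficients in $p\Z$. We compute the summands of $\He_pZ(Q_\lambda)$ modulo
$x_3$. The lattice $\Z^2\oplus\frac1p\Z e_3$ contributes
$\omega(Q,p\lambda)=pD_\lambda G(Q)$.

In each of the other $p^2+p$ lattices $e_3$ is primitive, so we may choose
$g=g_\Lambda$ with $ge_3=e_3$. Let $\bar g$ be the induced map of
$\Q^3/\Q e_3=\Q^2$. Each lattice that contains $\Z^2$ with index $p$ occurs $p$
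times as $\bar g\Z^2$. Put $K=\bar g^{-1}Q$ and $\mu=\lambda\circ\bar g$; the
latter has integer coefficients. A lattice translate of $g^{-1}Q_\lambda$ has the
form
\[
R=\{(q,t):q\in K,\ \nu(q)\leq t\leq\nu(q)+\mu(q)\},
\]
where $\nu$ is affine, nonnegative on $K$ and integral at the vertices of $K$.
So $K_\nu$, defined as before, is a lattice polytope, and we have the dissections
$K_\nu\cup R=K_\mu\cup\sigma_\mu K_\nu$. Thus
$Z(R)\equiv Z(K_\mu)\equiv D_\mu G(K)$. Therefore $\Lambda$ contributes
$\bar gD_\mu G(K)=D_\lambda\big(\bar gG(\bar g^{-1}Q)\big)$. Summing gives the
formula after applying $D_\lambda$, and the linear parts of the admissible
$\lambda$ span.
\end{proof}

\begin{prop}\label{isflat}
Every simple, translation invariant valuation on $\mathcal P(\Z^3)$ of type $0$
and even rank $r\geq2$ is flat.
\end{prop}

\begin{proof}
Put $k=r+2$ and work over $\C$. The residues of the valuations in question form a
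subspace $\mathcal R\subset\mathcal T^0_{k-1}$. By Lemma~\ref{hecke} it is stable
under all $\He_p$. We must show that $\mathcal R=0$.

For $G\in\mathcal T^0_{k-1}$ put
\[
\kappa(G)=\Big(\frac{\partial^2f^G}{\partial y_1^2}
-2\frac{\partial^2f^G}{\partial y_1\partial y_2}\Big)(0,1,1).
\]
If $G=\Res Z$, then \eqref{omegasimplex} and Lemma~\ref{res} give
$\partial f^G/\partial y_1=f^Z(y_0,y_1,y_1,y_2)$. The symmetry of $f^Z$ now yields
$\kappa(G)=0$. So it suffices to find a basis of $\mathcal T^0_{k-1}$ of
simultaneous eigenvectors, with distinct systems of eigenvalues, on each of which
$\kappa$ is nonzero. Indeed, $\mathcal R$ is then spanned by the basis vectors
that it contains.

We recall some standard facts about periods \cite{Ma,KZ}. Let $h=\sum a_m(h)q^m$
be a normalized cuspidal eigenform of weight $w$. Identify the line
$\Q(ze_1+e_2)$ with the cusp $z$, and put
\[
\Phi^h(\ell,\ell')=\int_\ell^{\ell'}h(z)(zx_1+x_2)^{w-2}\,dz .
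\]
Then $\Phi^h=\Phi_{F^0_h}+\Phi_{F^1_h}$, where $F^\eps_h\in W^\eps_{w-2}$ are the
odd and even parts of $\Phi^h(\Q e_1,\Q e_2)$. A change of variable in the
integral gives
\[
\sum_\Lambda g_\Lambda\Phi^h(g_\Lambda^{-1}\ell,g_\Lambda^{-1}\ell')
=p^{2-w}a_p(h)\,\Phi^h(\ell,\ell').
\]
The same holds for each $\Phi_{F^\eps_h}$, since the sum commutes with conjugation
by a reflection. The coefficient of $x^jy^{w-2-j}$ in $F^0_h+F^1_h$ is a nonzero
multiple of $L(h,j+1)$. Since $w\geq12$, the Euler product converges absolutely
at $w-2$ and $w-3$. So $L(h,w-2)$ and $L(h,w-3)$ are nonzero.

We use three families in $\mathcal T^0_{k-1}$.

(a) The Ehrhart tensor $L^{k-1}_1$. It is simple because $B_{k-1}=0$, and by
Brion's formula \cite{Ba} it equals $Y_{F,1}$ with $F$ as in \eqref{bern}.
Counting lattice points gives
$\He_pL^{k-1}(P)=p^{1-k}L^{k-1}(pP)+pL^{k-1}(P)$. So the eigenvalue is
$p^{2-k}(1+p^{k-1})$.

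(b) The valuations $Y_{F,1}$ with $F=F^0_h$, where $h$ has weight $k$. The
eigenvalue is $p^{2-k}a_p(h)$.

(c) The valuations $X_h(P)=\sum_i\{v_i,\Phi_i\}$ with $\Phi=\Phi_{F^1_h}$, where
$h$ has weight $k+2$. Here $\{\cdot,\cdot\}$ is the Jacobian determinant with
respect to $x_1,x_2$. As for $Y_{F,1}$, summation by parts shows that $X_h$ is a
simple, translation invariant valuation. The rule
$\{gA,gB\}=\det g\cdot g\{A,B\}$ shows that it has type $0$ and eigenvalue
$p\cdot p^{-k}a_p(h)$.

In (a) and (b), write $F=\alpha x^{k-1}/y+\beta x^{k-3}y+O(y^3)$. By \eqref{Y1},
\[
f^G(0,a,b)=\alpha\,\frac{b^k-a^k}{b-a}+\beta\,(b^{k-2}-a^{k-2})(b-a)+O((b-a)^4).
\]
The first term contributes nothing to $\kappa$, and we get $\kappa=6(k-2)\beta$.
In (a), $\beta$ is a nonzero multiple of $B_2B_{k-2}$. In (b), it is a nonzero
multiple of $L(h,k-2)$. In (c), write
$F=F^1_h=\gamma_0x^k+\gamma x^{k-2}y^2+O(y^4)$. Then
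\[
f^{X_h}(0,a,b)=F_y(b,b-a)-F_y(a,b-a)=2\gamma\,(b^{k-2}-a^{k-2})(b-a)+O((b-a)^4).
\]
So $\kappa=12(k-2)\gamma$, a nonzero multiple of $L(h,k-1)$. Hence $\kappa$ is
nonzero on all three families.

Distinct normalized eigenforms of one weight, including the Eisenstein series,
have distinct systems of eigenvalues. Suppose that a system from (c), belonging to
$\tilde h$, equals one from (a) or (b), belonging to $h$. Then
$a_p(\tilde h)=p\,a_p(h)$ for all $p$, and the Hecke recursions give
$a_m(\tilde h)=m\,a_m(h)$ for all $m$. So $dh/dz$ is modular of weight $k+2$.
Differentiating the transformation law of $h$ shows that this is impossible.

We have found $1+s_k+s_{k+2}$ eigenvectors with distinct systems of eigenvalues.
By Proposition~\ref{planarsimple} they form a basis.
\end{proof}

\section{Simple valuations}\label{simple}

Let $\Gamma=\SL_3(\Z)$ and $V=\Q^3$, and let $\mathrm{St}$ be the Steinberg module
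of $\GL_3(\Q)$. We need three results.
\begin{itemize}
\item (Bykovskii \cite{By}; see \cite[Theorem B]{CP}.) $\mathrm{St}$ is generated
by symbols $\langle a,b,c\rangle$, one for each ordered basis of $\Z^3$. The
defining relations say that the symbol is alternating, that it is unchanged when a
vector is negated, and that
$\langle a,b,c\rangle=\langle a,a+b,c\rangle+\langle a+b,b,c\rangle$.
\item (Borel and Serre \cite{BS}.) If $M$ is a finite-dimensional
$\Q\Gamma$-module, then $H^3(\Gamma,M^*)\cong H_0(\Gamma,\mathrm{St}\otimes M^*)$.
The latter space is dual to $\Hom_\Gamma(\mathrm{St},M)$.
\item (Bajpai, Harder, Horozov and Moya Giusti \cite{BHHM}.) Let $M_{m_1,m_2}$ be
the irreducible representation of $\SL_3$ whose highest weight has coordinates
$(m_1,m_2)$ with respect to the fundamental weights. If $m_2\in\{0,1\}$ and
$m_1>m_2$, then $H^3(\Gamma,M_{m_1,m_2})$ and $H^3(\Gamma,M_{m_1,m_2}^*)$ have
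dimension $s_{m_1+2}$. (These representations are not self-dual, so their
cohomology equals the Eisenstein cohomology computed there.)
\end{itemize}
Since $\Hom(V,\mathbb T^r)=M_{r,1}\oplus M_{r-1,0}$, it follows that
\begin{equation}\label{H3}
\dim\Hom_\Gamma\big(\mathrm{St},\Hom(V,\mathbb T^r)\big)=s_{r+1}+s_{r+2}
\qquad\text{for }r\geq2 .
\end{equation}

Let $r\geq2$ and $\eps\equiv r\pmod2$. Consider homogeneous polynomials
$A(t;x,y)$ of degree $r$ whose coefficient of $t^j$ lies in $W^\eps_{r-j}$ for
each $j$. Put
\[
f_A(y_0,y_1,y_2,y_3)=f^{Y_A}(y_1-y_0,y_2-y_0,y_3-y_0).
\]
Let $\mathcal A_r$ be the space of those $A$ for which $f_A$ is symmetric (if
$\eps=0$) or alternating (if $\eps=1$).

\begin{lemma}\label{Ar}
If $r$ is even, then every $A\in\mathcal A_r$ is independent of $t$. If $r$ is odd
and $A\in\mathcal A_r$, then $f_A=f^{\partial Y_{F,1}}$ for some $F\in W^1_{r-1}$.
\end{lemma}

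\begin{proof}
We first embed $\mathcal A_r$ in the space in \eqref{H3}. Let $A\in\mathcal A_r$.
For a basis $(a,b,c)$ of $\Z^3$ with determinant $\theta=\pm1$, define a linear
map $\Psi\langle a,b,c\rangle\colon V\to\mathbb T^r$ by
\[
a\mapsto\theta^{\eps+1}A(a;b,c),\qquad b\mapsto\theta^{\eps+1}A(b;c,a),\qquad
c\mapsto\theta^{\eps+1}A(c;a,b).
\]
This assignment is $\Gamma$ equivariant and determines $A$. The polynomial $A$ has
parity $(-1)^\eps$ in $t$ and $(-1)^{\eps+1}$ in each of $x,y$, and
$A(t;y,x)=(-1)^\eps A(t;x,y)$. Hence $\Psi$ is alternating, and it is unchanged
when a vector is negated. It remains to prove that, with $c=-a-b$, the map
\[
\Sigma(a,b,z)=\Psi\langle a,b,z\rangle+\Psi\langle b,c,z\rangle+\Psi\langle c,a,z\rangle
\]
is zero for every basis $(a,b,z)$. We may assume that the basis is positive. By
\eqref{W}, $\Sigma(a,b,z)$ vanishes at $z$.

Let $[y_0,\dots,y_3]$ be a positively ordered unimodular simplex. Put
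$y_{ij}=y_j-y_i$ and $\Psi_i=(-1)^i\Psi\langle y_{ij}:j\neq i\rangle$, with the
indices $j$ in increasing order. The factor $(-1)^i$ is the determinant of this
basis, so $\Psi_i$ depends only on the simplex and its vertex $y_i$. By
definition,
\[
f_A(y_0,\dots,y_3)=-\sum_{i=0}^3\Psi_i(y_i-y_0).
\]
The left side is invariant under even permutations. So we may replace $y_0$ by any
other vertex on the right, and therefore $\sum_i\Psi_i=0$. Expanding each $\Sigma$
into three symbols, and using only alternation and sign changes, gives
\[
\Sigma(y_{01},y_{12},y_{23})-\Sigma(y_{01},y_{13},y_{23})
+\Sigma(y_{23},y_{30},y_{01})-\Sigma(y_{23},y_{31},y_{01})=-\sum_i\Psi_i=0 .
\]
Evaluate this at $y_{01}$, where the last two terms vanish. With
$(a,b,z)=(y_{01},y_{12},y_{23})$, we find that the polynomial
\[
R(a,b,z)=\Sigma(a,b,z)(a)=A(a;b,z)-A(b;c,z)-A(c;z,b)+A(a;z,c)
\]
is invariant under $b\mapsto b+z$. So it is independent of $b$, and we write it as
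$R(a,z)$. Since $\Sigma$ is cyclically symmetric in $a,b,c$ and $a+b+c=0$, we have
$R(a,z)+R(b,z)+R(c,z)=0$. Thus $R=\gamma az^{r-1}$ for a constant $\gamma$.

By parity, the coefficient of $z^{r-1}$ in $A(t;x,z)$ is a multiple of $x$ if
$\eps=0$, and of $t$ if $\eps=1$. Accordingly, the coefficient of $z^{r-1}$ in $R$
is zero or a multiple of $c-b$. In both cases $\gamma=0$. So $\Sigma(a,b,z)$
vanishes at $a$, $b$ and $z$, as required. By \eqref{H3},
\[
\dim\mathcal A_r\leq s_{r+1}+s_{r+2}.
\]

Let $r$ be even. Each polynomial $F(x,y)\in W^0_r$ belongs to $\mathcal A_r$,
because $Y_{F,0}=0$. These polynomials form a space of dimension $s_{r+2}$, so they
exhaust $\mathcal A_r$.

Let $r$ be odd. For $F\in W^1_{r-1}$ put
$A=t\,\big(F(t,x)+F(x,y)+F(y,t)\big)$. Its coefficients are combinations of $F$ and
the $E_\delta$. Write $f=f^{Y_{F,1}}$. In the cyclic sum defining $f_A$, the middle
terms add up to $f(y_1,y_2,y_3)$. By \eqref{Y1}, the other six terms pair off to
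give $-f(y_0,y_1,y_2)-f(y_0,y_2,y_3)-f(y_0,y_3,y_1)$. Thus
$f_A=f^{\partial Y_{F,1}}$ and $A\in\mathcal A_r$. If $A=0$, then
$F(x,y)=F(x,0)-F(y,0)$ is a multiple of $E_{r-1}$. So these $A$ form a space of
dimension at least $s_{r+1}$, and they exhaust $\mathcal A_r$.
\end{proof}

\begin{prop}\label{core}
Let $Z$ be a simple, translation invariant valuation on $\mathcal P(\Z^3)$ of rank
$r\geq1$. If $Z$ has type $0$, then $Z=0$. If $Z$ has type $1$, then
$Z\in\partial\mathcal T^1_r$.
\end{prop}

\begin{proof}
By Lemma~\ref{parity} we may assume $r\equiv\eps\pmod 2$. We may also assume
$r\geq2$, since there is no nonzero alternating linear form in four variables.
Write $Z^\triangle=Y_A+\tau$ as in Proposition~\ref{planarsimple}, so that $t^2$
divides $A$.

In type $0$ we have $\tau=0$, since $r$ is even. By Proposition~\ref{isflat} and
\eqref{flat}, $f^Z$ vanishes on the diagonals. So $A$ is a polynomial. By
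\eqref{pyr} and translation invariance, $f^Z=f_A$. Hence $A\in\mathcal A_r$, and
Lemma~\ref{Ar} gives $A=0$.

In type $1$, \eqref{pyr} and \eqref{bd} show that the simplex polynomial of
$(Z-\partial\tau)^\triangle$ is $f^{Y_A}$ plus the cyclic sum of
$u(a,b)=f^\tau(0,a,b)$. By Lemma~\ref{kernel},
$(Z-\partial\tau)^\triangle=Y_{\tilde A}$ for a polynomial $\tilde A$. As before,
$f^{Z-\partial\tau}=f_{\tilde A}$, so $\tilde A\in\mathcal A_r$. Lemma~\ref{Ar}
gives $Z=\partial(\tau+Y_{F,1})$.
\end{proof}

\begin{prop}\label{simple0}
For $n\geq3$, every simple valuation of type $0$ and rank $r$ is a multiple of
$L^r_{n+r}$. If it is translation invariant and $r\geq1$, then it is zero.
\end{prop}

\begin{proof}
We use induction on $n$, and for fixed $n$ on $r$. If $r=0$, then $f^Z$ is a
constant and the claim is clear. Let $r\geq1$. Then $Z'=aL^{r-1}_{n+r-1}$ for some
$a$, and $Z-aL^r_{n+r}$ is translation invariant. So it suffices to prove the
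second assertion. For $n=3$ this is Proposition~\ref{core}.

Let $n\geq4$. By induction $Z^\triangle$ is a multiple of $L^r_{n-1+r}$. The
simplex polynomial of the latter is a multiple of the complete homogeneous
symmetric polynomial $\mathsf h_r$. Hence
$f^Z=b\,\mathsf h_r(y_1-y_0,\dots,y_n-y_0)$ for some $b$. The coefficients of
$y_1^r$ and $y_0^r$ are $b$ and $(-1)^r\binom{n+r-1}{r}b$. They are equal by
symmetry, so $b=0$.
\end{proof}

\begin{prop}\label{simple1}
Every valuation of type $1$ on $\mathcal P(\Z^3)$ equals $\partial Y$ for a planar
valuation $Y$ of type $1$. For $n\geq4$, every valuation of type $1$ is zero.
\end{prop}

\begin{proof}
In rank $0$ the alternating constant $f^Z$ vanishes. We use induction on $r$.

Let $n=3$, and write $Z'=\partial X$. Suppose that $r$ is odd. Then $X$ has even
rank, so $X=\sum_jY_{F_j,j}$ by Proposition~\ref{planarsimple}. The valuation
$Z-\partial\sum_jY_{F_j,j+1}$ is translation invariant, and
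Proposition~\ref{core} applies. Suppose that $r$ is even. Since
$(\partial Z)'=\partial\partial X=0$, the valuation $\partial Z$ on
$\mathcal P(\Z^4)$ is translation invariant. It vanishes by Lemma~\ref{parity}.
Setting the first variable equal to zero in \eqref{bd} gives
$Z=\partial Z^\triangle$.

Let $n=4$. By induction $Z$ is translation invariant, so
$f^Z(z,y_1,\dots,y_4)=-f^{Z^\triangle}(y_1-z,\dots,y_4-z)$. The case $n=3$ gives
$\partial Z^\triangle=0$. Therefore
\[
\sum_{i=0}^4(-1)^if^Z(z,y_0,\dots,\widehat{y_i},\dots,y_4)=0 .
\]
For $z=y_0$, all terms with $i>0$ have a repeated argument. Hence $f^Z=0$.

For $n\geq5$, induction on $r$ and $n$ shows that $Z$ is translation invariant and
$Z^\triangle=0$. So $Z=0$ by \eqref{pyr}.
\end{proof}

\section{Tensor valuations}\label{tensorproof}

\begin{proof}[Proof of Theorem~\ref{tensor}, type $1$]
For $n=2$, Proposition~\ref{planarsimple} and \eqref{dimW} give the dimension
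$c(r,i)+\eta(r-i)$. By Proposition~\ref{simple1}, $\partial$ maps the planar
valuations onto those in dimension three. By Lemma~\ref{kernel}, its kernel has
dimension $\eta(r-i)$ in homogeneity $i$. The case $n\geq4$ is contained in
Proposition~\ref{simple1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tensor}, type $0$ and $n\leq3$]
Let $n=2$. By Lemma~\ref{segments}, $Z=E+Y$, where $Y$ is simple and $E$ is a
combination of $L^r_r$ and the $L^r_i$ with $r-i$ odd. By
Proposition~\ref{planarsimple}, $Y$ has nonzero $i$-homogeneous components only
when $r-i$ is even and nonzero. For those $i$, the same proposition and
\eqref{dimW} give the dimension $1+c(r,i)$. For the remaining $i$ the dimension is
$1$, and $c(r,i)=0$.

Let $n=3$, and write the restriction of $Z$ to the plane as $E+Y$. Then
$Z-E-\frac12\partial Y$ is simple. By Proposition~\ref{simple0},
\begin{equation}\label{three}
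Z=E+\tfrac12\partial Y+aL^r_{r+3}.
\end{equation}
Conversely, $E+\frac12\partial Y$ extends $E+Y$. So restriction to the plane is
surjective with kernel $\Q L^r_{r+3}$, and this gives the dimensions.
\end{proof}

The next lemma is the obstruction that prevents cusp forms from reaching dimension
four.

\begin{lemma}\label{flat3}
A flat valuation on $\mathcal P(\Z^3)$ of type $0$ and rank $r\geq1$ vanishes on
points and segments.
\end{lemma}

\begin{proof}
We may assume that $Z$ is $i$-homogeneous, with $1\leq i\leq r+3$. If $r-i$ is even
and nonzero, then $Z=\frac12\partial Y$ by \eqref{three}, and the claim holds.
Otherwise $Z=aL^r_i$. Since $L^{r+1}_i\neq0$ in the plane, \eqref{resL} shows that
$L^r_i$ is not flat. So $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tensor}, type $0$ and $n\geq4$]
We use induction on $r$, starting from the Betke--Kneser theorem. If
$Z'=\sum_ia_iL^{r-1}_i$, then $Z-\sum_ia_iL^r_{i+1}$ is translation invariant. So
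it suffices to show that a translation invariant $Z$ of rank $r\geq1$ is a multiple
of $L^r_1$.

We will use the following observation twice. If such a $Z$ vanishes on
$\mathcal P(\Z^2)$, then Proposition~\ref{simple0}, applied successively to the
restrictions to $\Z^3,\Z^4,\dots$, shows that $Z=0$.

If $r=1$, each $f_d$ is a symmetric, translation invariant linear form, hence zero.

Let $r$ be even; in this case we also allow $n=3$. Then $f_0=0$, and $f_1$ is a
multiple of $(y_1-y_0)^r$. By \eqref{EM}, after subtracting a multiple of $L^r_1$
we may assume $f_1=0$. The restriction of $Z$ to the plane then lies in
$\mathcal T^0_r=0$. So $Z=0$.

Let $r\geq3$ be odd. By the observation, it suffices to treat the restriction to
$\Z^4$, so let $n=4$. The residue of $Z$ is a translation invariant valuation of
even rank on $\mathcal P(\Z^3)$. By the previous paragraph it equals $aL^{r+1}_1$
for some $a$. By \eqref{resL}, this is also the residue of $aL^r_1$. Replacing $Z$
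by $Z-aL^r_1$, we may assume that $Z$ is flat. By \eqref{pyr} and \eqref{flat},
$Z^\triangle$ is flat as well. Lemma~\ref{flat3} now gives $f_2(0,y_1,y_2)=0$, so
$f_2=0$ by translation invariance. By \eqref{flat}, also $f_1=f_0=0$. Thus $Z$
vanishes on $\mathcal P(\Z^2)$, and $Z=0$.

Finally, $L^r_1,\dots,L^r_{n+r}$ are nonzero and have distinct degrees of
homogeneity. So they are linearly independent.
\end{proof}

\section{Dilative valuations}\label{dilative}

\begin{proof}[Proof of Theorem~\ref{main}]
Write a power series valued valuation as $Z=\sum_rZ^r$, where $Z^r$ takes values
in $\mathbb T^r$. Comparing degrees, as in \cite{FLR}, we see that $Z$ is
exponential if and only if each $Z^r$ is a tensor valuation with
$(Z^r)'=Z^{r-1}$. It is $\delta$-dilative if and only if, in addition, each $Z^r$
is $(r-\delta)$-homogeneous.

For exponential $Z$, the series $Z_\delta=\sum_rZ^r_{r-\delta}$ therefore lies in
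$\EVal_\delta(n)$. It vanishes for $\delta<-n$, and it has no terms of degree less
than $\delta$. Hence $Z=\sum_{\delta\geq-n}Z_\delta$, this decomposition is unique,
and every such sum is an exponential valuation. This proves the product formula.

Fix $\delta\geq-n$. The space $\EVal_\delta(n)$ is the inverse limit of the spaces
$\Val^r_{r-\delta}(n)$ under the maps $Z\mapsto Z'$. Let
$r\geq\max\{1,\delta+2\}$. By Theorem~\ref{tensor} and
Proposition~\ref{planarsimple}, $\Val^r_{r-\delta}(n)$ is spanned by
$L^r_{r-\delta}$, together with the $Y_{F,r-\delta}$ if $n=2$, or the
$\partial Y_{F,r-\delta}$ if $n=3$, where $F\in W^0_\delta\cup W^1_\delta$. These
are the degree $r$ parts of the valuations listed in Theorem~\ref{main}. So in this
range of $r$ the maps $Z\mapsto Z'$ are surjective. The dimensions in
Theorem~\ref{tensor} depend only on $\delta$ in this range, so the maps are
bijective. Hence $\EVal_\delta(n)\cong\Val^r_{r-\delta}(n)$, compatibly with types,
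and (i)--(iii) follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{laplace}]
By Propositions~\ref{simple0} and \ref{simple1}, $Z^r=a_rL^r_{n+r}$ for every $r$.
The relation $(Z^r)'=Z^{r-1}$ forces all $a_r$ to be equal. So $Z$ is a multiple of
$\overline L_{-n}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHHM} J. Bajpai, G. Harder, I. Horozov, M. Moya Giusti: Boundary and
Eisenstein cohomology of $\SL_3(\Z)$. Math. Ann. 377 (2020), 199--247.
arXiv:1812.03734.

\bibitem{Ba} A. Barvinok: Integer points in polyhedra. European Mathematical
Society, Z\"urich, 2008.

\bibitem{BK} U. Betke, M. Kneser: Zerlegungen und Bewertungen von Gitterpolytopen.
J. Reine Angew. Math. 358 (1985), 202--208.

\bibitem{BS} A. Borel, J.-P. Serre: Corners and arithmetic groups. Comment. Math.
Helv. 48 (1973), 436--491.

\bibitem{BDFHHL} K.J. B\"or\"oczky, M. Domokos, A. Freyer, C. Haberl, G. Harcos,
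J. Li: Exponential valuations on lattice polygons. arXiv:2411.09383.

\bibitem{BDFHL} K.J. B\"or\"oczky, M. Domokos, A. Freyer, C. Haberl, J. Li:
Exponential valuations on lattice polygons valued at formal power series.
arXiv:2510.04544.

\bibitem{By} V.A. Bykovskii: Generating elements of the annihilating ideal for
modular symbols. Funct. Anal. Appl. 37 (2003), 263--272.

\bibitem{CP} T. Church, A. Putman: The codimension-one cohomology of $\SL_n\Z$.
Geom. Topol. 21 (2017), 999--1032.

\bibitem{FLR} A. Freyer, M. Ludwig, M. Rubey: Unimodular valuations beyond Ehrhart.
arXiv:2407.07691.

\bibitem{GRV} P.E. Gunnells, F. Rodriguez Villegas: Lattice polytopes, Hecke
operators, and the Ehrhart polynomial. Selecta Math. 13 (2007), 253--276.

\bibitem{KZ} W. Kohnen, D. Zagier: Modular forms with rational periods. In: Modular
forms (Durham, 1983), Ellis Horwood, 1984, 197--249.

\bibitem{KPT} M. Kontsevich, V. Pestun, Y. Tschinkel: Equivariant birational
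geometry and modular symbols. arXiv:1902.09894.

\bibitem{La} C.L. Lawson: Transforming triangulations. Discrete Math. 3 (1972),
365--372.

\bibitem{LM} J. Li, D. Ma: Laplace transforms and valuations. J. Funct. Anal. 272
(2017), 738--758.

\bibitem{LS} M. Ludwig, L. Silverstein: Tensor valuations on lattice polytopes.
Adv. Math. 319 (2017), 76--110.

\bibitem{Ma} Yu.I. Manin: Parabolic points and zeta functions of modular curves.
Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 19--66.

\bibitem{McM} P. McMullen: Valuations on lattice polytopes. Adv. Math. 220 (2009),
303--323.

\bibitem{Za} D. Zagier: Periods of modular forms and Jacobi theta functions.
Invent. Math. 104 (1991), 449--465.

\end{thebibliography}

\end{document}
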